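\documentclass{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand\thehypothesis{(A\arabic{hypothesis})}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hmu}{\hat\mu}

\title[Horseshoes for random dynamical systems]{Horseshoes for nonuniformly hyperbolic random dynamical systems, with a sharp criterion on the circle}
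\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Katok's horseshoe theorem to random dynamical systems driven by an arbitrary ergodic noise. Ergodic hyperbolic measures with non-atomic sample measures are approximated by invariant random horseshoes in entropy, Lyapunov exponents and time averages. For independent piecewise smooth circle endomorphisms without flat pieces, we determine exactly when every pair of disjoint intervals is almost surely a horseshoe in the sense of Lamb, Tenaglia and Turaev. Each interval must have a positive probability of covering the circle through regular points, and the circle must not collapse to a point. For the family $L\sin(2\pi x)+a$, this lowers the required noise amplitude from order $L^{-1/2}$ to the optimal order $L^{-1}$.
\end{abstract}

\maketitle

\section{Introduction and motivation}

A positive Lyapunov exponent describes the separation of infinitesimally close orbits, while a horseshoe describes how orbits are organized at a finite scale. For a single $C^{1+\beta}$ diffeomorphism, the two are linked by Katok's theorem \cite{Katok,KM}: a non-atomic ergodic measure without zero exponents is approximated by horseshoes that carry almost all of its entropy. Versions for non-invertible maps are given in \cite{Gelfert,Yang}.

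The corresponding question for random compositions
\[
g^n_\omega=g_{\theta^{n-1}\omega}\circ\dots\circ g_\omega
\]
of maps of a manifold $M$ meets an obstacle. The branches of a horseshoe must return at a common time, and this time now depends on the noise realization $\omega$. One has to produce an infinite chain of such times, of positive density. Lamb, Tenaglia and Turaev \cite{LTT1} formalized the goal as follows.

\begin{definition}\label{def:pair}
Let $\kappa>1$. Two disjoint sets $I_0,I_1\subset M$ form an \emph{$(\omega,\kappa)$-horseshoe} if there are integers $0\le n_0<n_1<\cdots$ with $\limsup_k n_k/k<\infty$ and the following property. For all $k\geq0$ and $i,j\in\{0,1\}$, the map $g^{n_{k+1}-n_k}_{\theta^{n_k}\omega}$ sends some subset $J_{i,j}(k)\subset I_i$ onto $I_j$, and its derivative on that subset expands all nonzero vectors by a factor greater than $\kappa$.
\end{definition}

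The main theorem of \cite{LTT1} concerns independent circle endomorphisms. It states that almost surely \emph{every} pair of disjoint intervals is a horseshoe. Its hypotheses include a stationary measure equivalent to Lebesgue measure, large deviation estimates for a positive exponent and for the recurrence to the singular set, a uniform covering property, and an expanding full branch for every map.

In this paper we prove a random Katok theorem in any dimension and for any ergodic noise. We also replace the hypotheses of \cite{LTT1} by a necessary and sufficient condition. For the model example of that paper, the outcome is the following.

\begin{theorem}\label{thm:sine}
Let the $\omega_j$ be independent and uniformly distributed on $[-\sigma,\sigma]$, let $L\ge1$, and let
\[
g_\omega(x)=L\sin(2\pi(x+\omega_0))+a\pmod 1 .
\]
\begin{itemize}
\item[(i)] If $\sigma>\frac1{10L}$, then for every $a$ and almost every $\omega$, every pair of disjoint intervals is an $(\omega,\kappa)$-horseshoe for every $\kappa>1$.
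\item[(ii)] If $0<\sigma\le\frac1{8\pi^2L}$, then for some $a$ there is a pair of disjoint intervals which is not an $(\omega,\kappa)$-horseshoe for any $\omega$ and $\kappa$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.2]{LTT1} the horseshoes are obtained for $L\ge9$ and $\sigma\ge\frac{11}{10}L^{-1/2}$.

Two later papers are the closest to ours. In \cite{LTT2} the same authors treat nonuniformly expanding maps in any dimension, with independent diffusive noise and non-degenerate critical points. They find horseshoes in every open subset of the support of the stationary measure. Tenaglia \cite{Ten} treats one system with a contracting direction, the random standard map with large parameter, and points to the dependence of stable directions on the future noise as the difficulty in going further. Both papers rely on large deviation estimates. Random horseshoes had earlier been built under uniform hyperbolicity \cite{HLL}. Positive entropy is also known to yield symbolic models without hyperbolic geometry \cite{HL,HZ}.

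Our general results use no large deviation estimates and no non-degeneracy of critical points.
\begin{enumerate}
\item Theorem \ref{thm:katok} approximates a hyperbolic measure by invariant random horseshoes of nearly full entropy. The noise need be neither independent nor diffusive, and the exponents may have both signs.
\item Theorem \ref{thm:stat} shows that, for independent noise, a non-atomic stationary measure with positive exponents has horseshoes near every point of its support. Its second part contains the main theorem of \cite{LTT1}, without the tail estimates and without the full branch.
\item Theorem \ref{thm:circle} characterizes the circle systems for which every pair of disjoint intervals is a horseshoe. The condition involves neither a stationary measure nor a Lyapunov exponent.
\end{enumerate}
In this generality we prove only that the return times are integrable. We do not recover the exponential tails and Young towers of \cite{LTT2}, or the rectangles of prescribed size of \cite{Ten}.

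Section \ref{sec:results} states the results. Section \ref{sec:charts} constructs hyperbolic branches, and Section \ref{sec:times} constructs the chain of return times. The two are combined in Section \ref{sec:katok} to prove Theorem \ref{thm:katok}. Sections \ref{sec:stat} and \ref{sec:circle} treat stationary measures and circle maps, and Section \ref{sec:sine} proves Theorem \ref{thm:sine}.

\section{Statement of the results}\label{sec:results}

\subsection{Hypotheses and main results}

Let $M$ be a compact connected Riemannian manifold of dimension $d\geq1$, without boundary. Let $\theta$ be an invertible ergodic measure-preserving transformation of a Polish probability space $(\Omega,\PP)$. One-sided noise is covered by passing to its natural extension. Let $(\omega,x)\mapsto g_\omega(x)\in M$ be measurable, and put $\Theta(\omega,x)=(\theta\omega,g_\omega(x))$. Intervals and balls always have nonempty interior. The following hypothesis is in force throughout.

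\begin{hypothesis}\label{A1}
Each $g_\omega$ is continuous, and is $C^1$ outside a closed, possibly empty, set $\mathcal S_\omega$. The function $\rho(\omega,x)=\min\{1,\dist(x,\mathcal S_\omega)\}$ is measurable. There are $\beta\in(0,1]$, $\alpha\ge0$ and $K\colon\Omega\to[1,\infty)$ with $\log K\in L^1(\PP)$ such that, for $x\notin\mathcal S_\omega$, the norm and the $\beta$-H\"older constant of $dg_\omega$ on $B(x,\rho(\omega,x)/2)$ are at most $K(\omega)\rho(\omega,x)^{-\alpha}$.
\end{hypothesis}

H\"older constants are measured through a fixed embedding of $M$ in a Euclidean space. Critical points need not belong to $\mathcal S_\omega$. A point $x$ is \emph{regular} for $g^n_\omega$ if $g^j_\omega(x)\notin\mathcal S_{\theta^j\omega}$ for $0\le j<n$ and $dg^n_\omega(x)$ is invertible. Lower bounds on derivatives, as in Definition \ref{def:pair}, always include the assertion that the point is regular.

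An \emph{invariant measure} is a $\Theta$-invariant probability $\mu$ with marginal $\PP$. We write $\mu_\omega$ for its sample measures, that is, its disintegration over $\Omega$, and $h_\mu$ for its fibre entropy; see \cite{KL}. The entropy is finite whenever the $g_\omega$ are Lipschitz with log-integrable constants.

\begin{hypothesis}\label{A2}
The invariant measure $\mu$ is ergodic. For $\mu$-almost every $(\omega,x)$ we have $\rho(\omega,x)>0$ and $\frac1n\log\rho(\Theta^n(\omega,x))\to0$. The functions $\log\|dg_\omega(x)\|$ and $\log\|dg_\omega(x)^{-1}\|$ are $\mu$-integrable.
\end{hypothesis}

We denote the Lyapunov exponents of $\mu$ by $\lambda_1\ge\dots\ge\lambda_d$. When $\mathcal S_\omega=\emptyset$, Hypothesis \ref{A2} says only that $\mu$ is ergodic and its exponents are finite.

To allow contracting directions, we describe branches in Shilnikov's cross form \cite{Shil}. Write $\R^d=\R^u\times\R^s$, and let $|v|$ be the larger of the Euclidean norms of the components $v^u$ and $v^s$. A \emph{box} is a set $R=\phi(Q)$, where $Q=\{|v|\le t\}$ and $\phi$ is a smooth chart defined near $Q$.

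\begin{definition}\label{def:branch}
Let $0<\varepsilon<1$. An \emph{$\varepsilon$-branch} of $g^n_\omega$ in $R$ is a set
\[
V=\{\phi(X(\xi,y),y):(\xi,y)\in Q\}
\]
of regular points, on which $g^n_\omega$ is injective, where $(X,Y)\colon Q\to\inte Q$ is $\varepsilon$-Lipschitz and
\[
g^n_\omega\big(\phi(X(\xi,y),y)\big)=\phi(\xi,Y(\xi,y))\qquad\text{for all }(\xi,y)\in Q .
\]
\end{definition}

Thus $V$ is a thin strip crossing $R$ in the contracting directions, and its image is a thin strip crossing $R$ in the expanding directions. If $s=0$, then $V$ is expanded onto $R$.

\begin{definition}\label{def:horseshoe}
An \emph{invariant random horseshoe} consists of:
\begin{itemize}
\item a set $E\subset\Omega$ of positive probability and an integrable function $\tau\colon E\to\{1,2,\dots\}$ such that $S(\omega)=\theta^{\tau(\omega)}\omega$ is an ergodic automorphism of $(E,\PP|_E)$;
\item a box $R$ and, for each $\omega\in E$, a family of $\ell(\omega)\ge2$ disjoint $\varepsilon$-branches of $g_\omega^{\tau(\omega)}$ in $R$, depending measurably on $\omega$.
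\end{itemize}
We also require a constant $\delta_0>0$ such that orbits starting in different branches are at distance at least $\delta_0$ at some time $0\le j<\tau(\omega)$.
\end{definition}

Let us explain the name. For $\omega\in E$, define times $(n_k)_{k\in\Z}$ by $n_0=0$ and $n_{k+1}-n_k=\tau(S^k\omega)$. By the ergodic theorem, $n_k/k$ has a finite deterministic limit. Choose one branch at each time $n_k$. An orbit $\phi(\xi_k,y_k)$ follows these branches exactly when
\[
\xi_k=X_k(\xi_{k+1},y_k),\qquad y_{k+1}=Y_k(\xi_{k+1},y_k)\qquad(k\in\Z).
\]
This is the fixed point equation of a contraction of $Q^{\Z}$. Hence every itinerary is realized by exactly one full orbit, which depends continuously on the itinerary.

Along the $\theta$-orbit of almost any $\omega$, the visits to $E$ split into finitely many such chains of times; their number is $\int_E\tau\,d\PP$. The positions at time zero of all the corresponding orbits form a compact set $\Lambda_\omega$ with $g_\omega(\Lambda_\omega)=\Lambda_{\theta\omega}$. By the separation of the branches, the topological entropy of $\Lambda$ is at least $\int_E\log\ell\,d\PP\big/\int_E\tau\,d\PP$.

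\begin{theorem}\label{thm:katok}
Let $\mu$ satisfy \ref{A2}. Suppose that it has no zero Lyapunov exponent, that $h_\mu<\infty$, and that $\mu_\omega$ is almost surely non-atomic. The last condition holds whenever $h_\mu>0$.

Let $0<\varepsilon<1$, let $U\subset M$ be open with $\mu(\Omega\times U)>0$, and let $\mathcal T$ be a finite set of bounded measurable functions on $\Omega\times M$ that are continuous in $x$. Then there is an invariant random horseshoe with $\varepsilon$-branches and with $R\subset U$ such that:
\begin{itemize}
\item[(i)] $\ell(\omega)\ge e^{(h_\mu-\varepsilon)\tau(\omega)}$, so that $\Lambda$ has entropy at least $h_\mu-\varepsilon$;
\item[(ii)] if an orbit runs through one or more consecutive branches in total time $n$, then the $i$-th largest singular value of the derivative along it lies in $[e^{(\lambda_i-\varepsilon)n},e^{(\lambda_i+\varepsilon)n}]$;
\item[(iii)] along every such orbit segment, the average of each $f\in\mathcal T$ is within $\varepsilon$ of $\int f\,d\mu$.
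\end{itemize}
\end{theorem}

We say that the noise is \emph{independent} if $\Omega=\Omega_0^{\Z}$ carries a product measure, $\theta$ is the shift, and $g_\omega$ and $\mathcal S_\omega$ depend only on $\omega_0$. An ergodic stationary measure $m$ of the Markov chain $x_{j+1}=g_{\theta^j\omega}(x_j)$ then defines an ergodic stationary process $(\omega_j,x_j)_{j\in\Z}$. We attach to $m$ the invariant measure $\mu$ given by the law of $(\omega,x_0)$. Hypothesis \ref{A2} and the exponents can be checked on the usual one-sided skew product.

\begin{hypothesis}\label{A3}
For every nonempty open set $I\subset M$, with positive probability there is $n\ge1$ such that the regular points of $g^n_\omega$ in $I$ are mapped onto $M$.
\end{hypothesis}

No expansion and no uniformity in $I$ are required here.

\begin{theorem}\label{thm:stat}
Let the noise be independent. Let $m$ be an ergodic stationary measure satisfying \ref{A2}, all of whose exponents are positive, and let $\kappa>1$.
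\begin{itemize}
\item[(i)] Suppose that $m$ is non-atomic. Then every open set $U$ with $m(U)>0$ contains two disjoint closed balls which form an $(\omega,\kappa)$-horseshoe almost surely. The sets $J_{i,j}(k)$ are mapped diffeomorphically onto these balls, and the increments $n_{k+1}-n_k$ are independent and identically distributed with finite mean.
\item[(ii)] Suppose that \ref{A3} holds. Then any two disjoint sets whose interiors have positive $m$-measure form an $(\omega,\kappa)$-horseshoe, for all $\omega$ in a set of full measure that does not depend on the pair. The $n_k$ are stopping times, the variables $n_0,n_1-n_0,\dots$ are independent and identically distributed, and
\[
\lim_{k\to\infty}\frac{n_k}{k}=\EE[n_0]<\infty .
\]
\end{itemize}
\end{theorem}

By a \emph{piecewise smooth circle system} we mean a system on $\Sone=\R/\Z$ satisfying \ref{A1} with $\alpha=0$ and with $\log^+\#\mathcal S_\omega\in L^1(\PP)$.

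\begin{theorem}\label{thm:circle}
Consider a piecewise smooth circle system with independent noise, such that almost surely $g_\omega$ is not constant on any interval. The following are equivalent.
\begin{itemize}
\item[(a)] For some $\kappa>1$ and almost every $\omega$, every pair of disjoint intervals is an $(\omega,\kappa)$-horseshoe.
\item[(b)] For almost every $\omega$, every pair of disjoint intervals is an $(\omega,\kappa)$-horseshoe for every $\kappa>1$.
\item[(c)] Hypothesis \ref{A3} holds, and the length of $g^n_\omega(\Sone)$ does not tend to zero in probability.
\end{itemize}
In particular, if the maps are surjective, then {\rm(a)} and {\rm(b)} are equivalent to \ref{A3}.
\end{theorem}

\subsection{A sketch of the proofs}

\begin{itemize}
\item As in Katok's construction, we find a set $A$ of orbits such that every long orbit segment from $A$ to $A$ is surrounded by a branch in a fixed box.
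\item We link two times if, given the noise, a definite proportion of orbits lies in $A$ at both. Among the times at which $A$ has definite measure, only boundedly many can be pairwise unlinked. Consequently the waiting time for the first link is integrable, and following first links produces a stationary chain. This step replaces the large deviation estimates. It does not matter whether $A$ depends on the future noise.
\item For an expanding stationary measure, $A$ can be made to depend only on the past, whereas covering times depend only on the future. Kac's lemma then bounds their expectation.
\item On the circle, condition (c) gives positive topological entropy. This yields an expanding invariant measure, and so an interval with contracting inverse branches. Independence lets us attach covering events to these branches.
\end{itemize}

\subsection{Applications and examples}

In low dimension, positive entropy supplies the hypotheses of Theorem \ref{thm:katok}. Let $\htop$ be the topological entropy of the random system; see \eqref{eq:VP}.

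\begin{corollary}\label{cor:top}
Over any ergodic noise, consider either a piecewise smooth circle system, or $C^{1+\beta}$ diffeomorphisms of a surface which satisfy \ref{A1} with $\mathcal S_\omega=\emptyset$ and have $\log^+\sup_x\|dg_\omega(x)^{-1}\|\in L^1(\PP)$. For every $0<h<\htop$ there is an invariant random horseshoe with $\ell\ge e^{h\tau}$.
\end{corollary}

If these surface diffeomorphisms preserve area, and $\PP\otimes\mathrm{Leb}$ is ergodic with $\lambda_1>0$, then Theorem \ref{thm:katok} applies in every nonempty open set. This includes the random standard maps of \cite{Ten}.

\begin{remark}
Consider the hypotheses (H0)--(H5) of \cite{LTT1}. Hypothesis (H0) implies \ref{A1}. Hypotheses (H1)--(H3) give a fully supported stationary measure with positive exponent which satisfies \ref{A2}, and (H4) implies \ref{A3}. So Theorem \ref{thm:stat}(ii) contains the main theorem of \cite{LTT1}.

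Theorem \ref{thm:stat}(i) gives the density of horseshoes proved in \cite{LTT2}, without diffusive noise. For $d\ge2$ there is one difference in regularity. Near the singular set, \ref{A1} bounds the H\"older constant of $dg_\omega$, while \cite{LTT2} bounds those of $\log\|dg_\omega^{-1}\|$ and $\log|\det dg_\omega|$.
\end{remark}

\begin{remark}
The non-atomicity assumptions cannot be dropped, as circle diffeomorphisms with a common repelling fixed point show. Nor can either half of condition (c).

First, let $g_\omega(x)=\omega_0+\frac1{10}\sin(8\pi x)$, with $\omega_0$ uniform on $\Sone$. Lebesgue measure is stationary and has exponent $\log(2\pi/5)>0$. By Theorem \ref{thm:stat}(i) there are horseshoes in every interval, and the circle does not collapse. However, all images have length at most $1/5$, so two short antipodal intervals never form a horseshoe.

Second, choose between $x\mapsto2x$ and $x\mapsto\frac1{100}\sin(2\pi x)$ by a fair coin. Then \ref{A3} holds, but the Lipschitz constant of $g^n_\omega$ tends to zero almost surely.
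\end{remark}

\section{Random Pesin charts and a closing lemma}\label{sec:charts}

This section adapts standard Pesin theory \cite{KM} to our setting. We give the proofs because we need a box which does not depend on the noise.

\subsection{Charts}

Let $\mu$ be an ergodic invariant measure. Its natural extension is the ergodic invertible system $(\mathcal Z,\hmu,T)$, where $T$ is the shift on
\[
\mathcal Z=\{z=(\omega,(x_j)_{j\in\Z}):\ g_{\theta^j\omega}(x_j)=x_{j+1}\text{ for all }j\}.
\]
We always denote the coordinates of $z$ by $\omega$ and $x_j$, and write $\rho(z)=\rho(\omega,x_0)$. Let $\hmu_\omega$ be the disintegration of $\hmu$ over $\Omega$. Then $T_*\hmu_\omega=\hmu_{\theta\omega}$, and $x_j$ has law $\mu_{\theta^j\omega}$ under $\hmu_\omega$.

A measurable function $\varphi\colon\mathcal Z\to(0,\infty)$ is \emph{tempered} if $\frac1n\log\varphi(T^nz)\to0$ almost everywhere as $n\to\pm\infty$. This holds, for example, if $\log\varphi$ is integrable.

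\begin{lemma}\label{lem:temp}
If $\log(\varphi\circ T/\varphi)$ is bounded above, or bounded below, by an integrable function, then $\varphi$ is tempered.
\end{lemma}

\begin{proof}
By the ergodic theorem, $\frac1n\log\varphi\circ T^n$ has an almost sure limit in $[-\infty,\infty]$ as $n\to\pm\infty$. By invariance of $\hmu$, it tends to zero in probability.
\end{proof}

For the rest of this section, $\mu$ satisfies \ref{A2} and has $u$ positive and $s=d-u$ negative exponents. Put $\gamma=\frac13\min_i|\lambda_i|$. The function $\varphi(z)=\sup_{n\ge0}e^{-n}/\rho(T^nz)$ is finite and satisfies $\varphi\circ T\le e\varphi$. Since $1\le1/\rho\le\varphi$, Lemma \ref{lem:temp} shows that $\rho$ is tempered.

Split the coordinates of $\R^d$ into blocks according to the distinct exponents, in decreasing order. Call a matrix \emph{$\eta$-adapted} if it is block diagonal and the block belonging to an exponent $\lambda$ has all singular values in $[e^{\lambda-\eta},e^{\lambda+\eta}]$.

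The Oseledets--Pesin reduction theorem \cite[Theorem S.2.10]{KM} applies to any invertible linear cocycle over $T$ for which the logarithms of the norm and of the norm of the inverse are integrable. For each $\eta>0$ it gives measurable isomorphisms $C_z\colon\R^d\to T_{x_0}M$ such that $\|C_z^{-1}\|$ is tempered and
\[
L_z=C_{Tz}^{-1}\,dg_\omega(x_0)\,C_z
\]
is $\eta$-adapted. The Lyapunov norms defining $C_z$ dominate the Riemannian norm on each Oseledets space, so $\|C_z\|$ is bounded. Multiplying by a constant, we make this bound as small as we wish.

\begin{lemma}\label{lem:charts}
Let $0<\eta<1$ and $\hmu(Z)>0$. There are a set $Z'\subset Z$ of positive measure, a chart $\phi$, and measurable families of radii $r(z)>0$ and charts $\phi_z$ with $\phi_z(0)=x_0$, such that almost everywhere:
\begin{itemize}
\item[(a)] on the ball $|v|\le r(z)$, the chart $\phi_z$ is $1$-Lipschitz and avoids $\mathcal S_\omega$, and the map $F_z=\phi_{Tz}^{-1}\circ g_\omega\circ\phi_z$ is defined and satisfies $F_z(0)=0$ and $\|dF_z-L_z\|\le\eta$;
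\item[(b)] $r(T^jz)\ge e^{-\gamma|j|}r(z)$ for all $j\in\Z$;
\item[(c)] if $z\in Z'$, then $\phi_z(v)=\phi(p(z)+v)$, where $p(z)=\phi^{-1}(x_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a chart $\psi$, an invertible matrix $H$ and a set $Z'\subset Z$ of positive measure with two properties. For $z\in Z'$, the point $w=\psi^{-1}(x_0)$ lies in a fixed compact subset of the domain of $\psi$. Also, $C_z^{-1}d\psi(w)H$ lies in a prescribed small neighbourhood of the identity. This is possible because $GL_d(\R)$ is covered by countably many translates of any such neighbourhood.

Put $\phi=\psi\circ H$. Define $\phi_z$ by (c) on $Z'$, and by $\phi_z=\exp_{x_0}\circ\, C_z$ elsewhere. In both cases $\phi_z=e_z\circ\tilde C_z$, where $\tilde C_z=d\phi_z(0)$. The maps $e_z$ are defined on balls of a fixed radius in $T_{x_0}M$, and they and their inverses are uniformly bounded in $C^2$. Since $C_z^{-1}\tilde C_z$ is close to the identity and the $L_z$ are uniformly bounded, we may assume that $\|dF_z(0)-L_z\|\le\eta/2$. Moreover $\|\tilde C_z^{-1}\|$ is tempered, and $\phi_z$ is $1$-Lipschitz if the bound on $\|C_z\|$ is small.

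Let $\tilde K=K\rho^{-\alpha}$, which is tempered. By \ref{A1} there is a constant $c>0$ such that $F_z$ is defined and $C^1$ for $|v|\le c\min\{\rho(z),\tilde K(z)^{-1}\}$, and there
\[
\|dF_z(v)-dF_z(0)\|\le c^{-1}\|\tilde C_{Tz}^{-1}\|\,\tilde K(z)^2|v|^\beta .
\]
Hence (a) holds on a ball of tempered radius $r_0(z)$. The function $r(z)=\inf_{j\in\Z}e^{\gamma|j|}r_0(T^jz)$ is positive, is at most $r_0(z)$, and satisfies (b).
\end{proof}

\subsection{Branches around returning orbits}

\begin{proposition}\label{prop:closing}
Let $\varepsilon,\delta\in(0,1)$ and $\hmu(Z)>0$. There are a set $A\subset Z$ of positive measure, an integer $N_0$, and a box $R$ of diameter at most $\delta$ with $x_0\in\inte R$ for all $z\in A$, such that the following holds. If $n\ge N_0$ and $z,T^nz\in A$, then $g^n_\omega$ has an $\varepsilon$-branch $V(z,n)\ni x_0$ in $R$, measurable in $z$, with
\begin{equation}\label{eq:shadow}
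\dist(g^j_\omega(x),x_j)\le\delta e^{-\gamma\min\{j,n-j\}}\qquad(x\in V(z,n),\ 0\le j\le n).
\end{equation}
Orbits running through consecutive branches of this kind satisfy Theorem \ref{thm:katok}(ii).
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:charts} with a small $\eta\le\gamma$, depending only on $\varepsilon$ and the exponents. In particular we require $q:=e^{-2\gamma}+\eta<e^{-\gamma}$. Choose $t\le\delta/2$ such that $r\ge2t$ on a subset of $Z'$ of positive measure. After translating the variable of $\phi$, we find a smaller set $A$ of positive measure on which also $|p(z)|\le t/4$. Let $Q=\{|v|\le t\}$ and $R=\phi(Q)$.

\emph{The boundary value problem.} Let $z,T^nz\in A$. Write $F_{T^jz}=L_j+h_j$, where $L_j=L_{T^jz}=\operatorname{diag}(L^u_j,L^s_j)$. Then $\|(L_j^u)^{-1}\|$ and $\|L_j^s\|$ are at most $e^{-2\gamma}$. Extend $h_j$ to an $\eta$-Lipschitz map of $\R^d$ by composing it with the $1$-Lipschitz retraction onto $\{|v|\le r(T^jz)\}$. Given $(b,a)\in\R^u\times\R^s$, consider
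\begin{equation}\label{eq:bvp}
\begin{aligned}
v_0^s&=a,\qquad& v^s_{j+1}&=L^s_jv_j^s+h_j^s(v_j),\\
v_n^u&=b,& v_j^u&=(L^u_j)^{-1}\big(v^u_{j+1}-h^u_j(v_j)\big)\qquad(0\le j<n).
\end{aligned}
\end{equation}
The right-hand sides define a $q$-contraction in the supremum norm. So there is a unique solution, and it vanishes when $(b,a)=0$.

Let $\Delta_j$ be the difference of two solutions whose data differ by $(\Delta b,\Delta a)$. For any weights $w_j>0$ with $w_{j\pm1}\le e^\gamma w_j$, we have
\begin{equation}\label{eq:max}
\max_j\frac{|\Delta_j|}{w_j}\le\max\Big\{\frac{|\Delta a|}{w_0},\frac{|\Delta b|}{w_n}\Big\}.
\end{equation}
Indeed, by \eqref{eq:bvp}, each weighted component other than the two prescribed ones is at most $qe^\gamma<1$ times the left-hand side. Taking $w_j=1$ and then iterating the two recursions in \eqref{eq:bvp}, we obtain
\begin{equation}\label{eq:lip}
\max\{|\Delta^u_0|,|\Delta^s_n|\}\le\Big(e^{-2\gamma n}+\frac{\eta}{1-e^{-2\gamma}}\Big)|(\Delta b,\Delta a)| .
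\end{equation}
We choose $\eta$ and $N_0$ so that the factor in parentheses is at most $\min\{\varepsilon,1/2\}$.

\emph{The branch.} For $(\xi,y)\in Q$, take $b=\xi-p^u(T^nz)$ and $a=y-p^s(z)$, so that $|(b,a)|\le5t/4$. Compare the solution with zero in \eqref{eq:max}, using $w_j=e^{-\gamma\min\{j,n-j\}}$. By Lemma \ref{lem:charts}(b),
\[
|v_j|\le\tfrac54\,t\,e^{-\gamma\min\{j,n-j\}}<r(T^jz).
\]
Hence $\phi_{T^jz}(v_j)$ is a true orbit, and it satisfies \eqref{eq:shadow}. Put
\[
X(\xi,y)=p^u(z)+v^u_0,\qquad Y(\xi,y)=p^s(T^nz)+v^s_n .
\]
By \eqref{eq:lip}, the map $(X,Y)$ is $\varepsilon$-Lipschitz and has norm at most $t/4+5t/8<t$. Lemma \ref{lem:charts}(c) gives the identity in Definition \ref{def:branch}. For small $\eta$, each $F_{T^jz}$ is injective on its ball and has invertible derivative there. We have therefore constructed an $\varepsilon$-branch. The zero solution shows that it contains $x_0$.

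\emph{Singular values.} At the junction of two branches, the charts differ by a translation. So the derivative along consecutive branches, read in the chart $\phi$, is a product of $n$ matrices, each within $\eta$ of an $\eta$-adapted one.

Fix $i$ and write $v=v^++v^-$, where $v^+$ collects the blocks with exponent at least $\lambda_i$. For small $\eta$, each matrix in the product preserves the Euclidean cone $\|v^-\|\le\|v^+\|$. On this cone it multiplies $\|v^+\|$ by at least $e^{\lambda_i-\varepsilon/2}$. The cone contains a subspace of dimension at least $i$, so the $i$-th singular value of the product is at least $e^{(\lambda_i-\varepsilon/2)n}$. The same argument for the inverse matrices gives the upper bound $e^{(\lambda_i+\varepsilon/2)n}$. Passing to the Riemannian metric costs a bounded factor, which is absorbed by increasing $N_0$.
\end{proof}

For a ball $D$, let $\frac12D$ be the concentric ball of half the radius. An \emph{inverse branch} of $g^n_\omega$ on $D$ is a $C^1$ map $\psi\colon D\to M$ whose values are regular points and which satisfies $g^n_\omega\circ\psi=\mathrm{id}$.

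\begin{corollary}\label{cor:inverse}
Suppose that all exponents are positive, and let $U$ be open with $\mu(\Omega\times U)>0$. There are a closed ball $D\subset U$, a constant $C>1$ and a set $A$ with $\hmu(A)>0$ such that the following holds for every $z\in A$. We have $x_0\in\frac12D$, and for every $n\ge0$ the map $g^n_{\theta^{-n}\omega}$ has an inverse branch $\psi_{z,n}$ on $D$ with
\[
\psi_{z,n}(x_0)=x_{-n},\qquad\|d\psi_{z,n}\|<Ce^{-\gamma n}.
\]
\end{corollary}

\begin{proof}
Take $A$ and $R$ from the preceding proof, with $Z=\{x_0\in U\}$. For $z\in A$, solve \eqref{eq:bvp} along $T^{-n}z,\dots,z$. As $s=0$, there is no condition at the left end, and we may use the weights $w_j=e^{-\gamma(n-j)}$. They give $|v_j|<r(T^{j-n}z)$ for $|b|\le5t/4$, whether or not $T^{-n}z\in A$. They also show that $v_0$ is an $e^{-\gamma n}$-Lipschitz function of $b$.

The map $\phi_z(b)\mapsto\phi_{T^{-n}z}(v_0)$ is the required branch on $R$. It is $C^1$ by the inverse function theorem. Finally, choose a small closed ball $D\subset U\cap\inte R$ with $\hmu(A\cap\{x_0\in\frac12D\})>0$, and replace $A$ by this intersection.
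\end{proof}

\section{Return times that depend only on the noise}\label{sec:times}

In the deterministic theory, one finds a single time $n$ for which $A\cap T^{-n}A$ is not too small, and then repeats it. The following proposition is the random substitute. It uses no smoothness and no mixing.

\begin{proposition}\label{prop:chain}
Let $A\subset\mathcal Z$ be measurable, let $0<a\le1$, and put $c=\lceil2/a\rceil^{-2}$. Let $B\subset\{\omega:\hmu_\omega(A)\ge a\}$ have positive probability, and let $N\ge1$. Then there are a set $E\subset B$ of positive probability and an integrable function $\tau\colon E\to\{N,N+1,\dots\}$ such that $S=\theta^\tau$ is an ergodic automorphism of $E$ and
\[
\hmu_\omega(A\cap T^{-\tau(\omega)}A)\ge c\qquad(\omega\in E).
\]
\end{proposition}

\begin{proof}
Let $q=\lceil2/a\rceil$. Among any $q$ events of probability at least $a$, some two intersect in probability at least $c$. Otherwise their union would have probability at least $qa-\binom q2c>1$. For $\omega\in B$ define
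\[
\tau(\omega)=\inf\{n\ge N:\ \theta^n\omega\in B,\ \hmu_\omega(A\cap T^{-n}A)\ge c\},
\]
with $\inf\emptyset=\infty$.

\emph{Integrability.} Call $j\ge0$ \emph{pending} for $\omega\in\Omega$ if $\theta^{-j}\omega\in B$ and $\tau(\theta^{-j}\omega)>j$. In that case $\hmu_\omega(T^jA)=\hmu_{\theta^{-j}\omega}(A)\ge a$. If $j$ and $j'$ are pending and $j-j'\ge N$, then $j-j'<\tau(\theta^{-j}\omega)$. The definition of $\tau$ therefore gives
\[
\hmu_\omega(T^jA\cap T^{j'}A)=\hmu_{\theta^{-j}\omega}\big(A\cap T^{-(j-j')}A\big)<c .
\]
So each residue class modulo $N$ contains fewer than $q$ pending integers. By invariance of $\PP$,
\begin{equation}\label{eq:mean}
\int_B\tau\,d\PP=\sum_{j\ge0}\PP(B\cap\{\tau>j\})=\EE\,\#\{j\text{ pending}\}\le qN .
\end{equation}

After discarding an invariant null set, $S=\theta^\tau$ is a map from $B$ to $B$. It is finite-to-one. Indeed, if $S\omega'=\omega$ and $\tau(\omega')=n$, then $n-1$ is pending for $\theta^{-1}\omega$.

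\emph{An invariant set.} Suppose that $B'\subset B$ has positive probability and $S(B')\subset B'$. Then $\tau$ is at least the first return time to $B'$, so Kac's lemma gives
\begin{equation}\label{eq:kac}
\int_{B'}\tau\,d\PP\ge1 .
\end{equation}
This applies to the decreasing sets $S^k(B)$, which have positive probability because $S$ is piecewise a power of $\theta$. By \eqref{eq:mean} and dominated convergence, their intersection $B_\infty$ also satisfies \eqref{eq:kac}. In particular $\PP(B_\infty)>0$.

Since $S$ is finite-to-one, $S(B_\infty)=B_\infty$. Moreover,
\[
\PP(B_\infty)=\sum_n\PP\big(\theta^n(B_\infty\cap\{\tau=n\})\big)=\int_{B_\infty}\#(S^{-1}\omega\cap B_\infty)\,d\PP(\omega).
\]
The last integrand is at least one, so it equals one almost everywhere. Thus $S$ is a bijection of $B_\infty$ modulo null sets. Being piecewise a power of $\theta$, it preserves $\PP|_{B_\infty}$.

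By \eqref{eq:mean} and \eqref{eq:kac}, the set $B_\infty$ contains at most $qN$ disjoint $S$-invariant sets of positive probability. Hence its invariant $\sigma$-algebra has an atom, which we take as $E$.
\end{proof}

\section{Random horseshoes}\label{sec:katok}

Let $B_n(\omega,x,\delta)$ be the set of $y$ with $\dist(g^j_\omega(x),g^j_\omega(y))<\delta$ for $0\le j<n$. We use the random Brin--Katok formula of Zhu \cite{Zhu}. It states that, for continuous random maps of a compact metric space and an ergodic invariant measure of finite fibre entropy,
\begin{equation}\label{eq:BK}
\lim_{\delta\to0}\liminf_{n\to\infty}-\frac1n\log\mu_\omega(B_n(\omega,x,\delta))=h_\mu\qquad\mu\text{-a.e.}
\end{equation}
In particular, $h_\mu>0$ implies that the sample measures have no atoms.

\begin{proof}[Proof of Theorem \ref{thm:katok}]
Let $o_\delta(\omega)$ be the supremum of $|f(\omega,x)-f(\omega,y)|$ over $f\in\mathcal T$ and $\dist(x,y)\le\delta$. Then $\EE[o_\delta]\to0$ as $\delta\to0$. By \eqref{eq:BK} and the ergodic theorem, there are $\delta\in(0,1)$, an integer $N_1$ and a set $Z$ of positive measure such that, for $z\in Z$ and $n\ge N_1$,
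\begin{gather}
B(x_0,2\delta)\subset U,\qquad \mu_\omega(B_n(\omega,x_0,3\delta))\le e^{-(h_\mu-\varepsilon/2)n},\label{eq:Z1}\\
\max_{f\in\mathcal T}\Big|\frac1n\sum_{j=0}^{n-1}f(\theta^j\omega,x_j)-\int f\,d\mu\Big|<\frac\varepsilon2,\qquad\frac1n\sum_{j=0}^{n-1}o_\delta(\theta^j\omega)<\frac\varepsilon2 .\label{eq:Z2}
\end{gather}
Let $A\subset Z$, $N_0$ and $R$ be given by Proposition \ref{prop:closing}. Then $R\subset U$.

Choose $a>0$ with $\PP\{\hmu_\omega(A)\ge a\}>0$, and let $c=\lceil2/a\rceil^{-2}$. Since $\mu_\omega$ is non-atomic and $M$ is compact, $\sup_x\mu_\omega(B(x,r))\to0$ almost surely as $r\to0$. As $\theta$ preserves $\PP$, there is $j_0$ for which
\[
B=\Big\{\omega:\ \hmu_\omega(A)\ge a,\ \ \sup_x\mu_{\theta^{j_0}\omega}\big(B(x,3\delta e^{-\gamma j_0})\big)\le c/2\Big\}
\]
has positive probability. Take $N>\max\{N_0,N_1,2j_0\}$ with $e^{-\varepsilon N/2}\le c$. Let $E$ and $\tau$ be given by Proposition \ref{prop:chain}.

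Fix $\omega\in E$, and put $n=\tau(\omega)$ and $\ell_*=\max\{2,e^{(h_\mu-\varepsilon)n}\}$. Call two points $z,z'$ over $\omega$ \emph{close} if
\[
x_0'\in B_n(\omega,x_0,3\delta)\qquad\text{and}\qquad\dist(x_{j_0},x'_{j_0})<3\delta e^{-\gamma j_0}.
\]
By \eqref{eq:Z1} and the definition of $B$, the points close to a given $z\in A$ have $\hmu_\omega$-measure at most
\[
\min\{c/2,\,e^{-(h_\mu-\varepsilon/2)n}\}\le c/\ell_* .
\]
On the other hand, $\hmu_\omega(A\cap T^{-n}A)\ge c$. We can therefore choose, one after another, $\ell(\omega)=\lceil\ell_*\rceil$ points $z_i\in A\cap T^{-n}A$ over $\omega$, no two of which are close. The measurable selection theorem allows us to do so measurably in $\omega$.

By \eqref{eq:shadow}, orbits starting in two different branches $V(z_i,n)$ are at distance at least $\delta_0=\delta e^{-\gamma j_0}$ at some time $j<n$. In particular, these branches are disjoint, and they form an invariant random horseshoe satisfying (i). Property (ii) is part of Proposition \ref{prop:closing}. Property (iii) holds on each branch by \eqref{eq:shadow} and \eqref{eq:Z2}, and hence along consecutive branches.
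\end{proof}

\section{Horseshoes for expanding stationary measures}\label{sec:stat}

In this section we prove Theorem \ref{thm:stat}. As in \cite{LTT2}, it is important that backward contraction depends only on the past.

\subsection{Coverings and good times}

For $j\le n$ and $c>0$, write
\[
I\Rightarrow_cJ\ \text{ on }[j,n]
\]
if every point of $J$ is the image under $g^{n-j}_{\theta^j\omega}$ of a regular point of $I$ at which the derivative multiplies the length of every nonzero vector by more than $c$. Coverings over adjacent time intervals can be composed, and their constants multiply.

This event depends only on $\omega_j,\dots,\omega_{n-1}$. For $\sigma$-compact $I$ and $J$ it is co-analytic, and the events defined below by the existence of inverse branches are analytic. All of them are therefore measurable for the completed $\sigma$-algebras.

If $I$ is open, the set of points which it covers with constant $c$ is open, and it increases as $c\downarrow0$. By compactness of $M$, Hypothesis \ref{A3} therefore implies that for every $I$ with nonempty interior
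\begin{equation}\label{eq:cover}
\PP\{I\Rightarrow_cM\text{ on }[0,N]\}>0\quad\text{for some }N\ge1\text{ and }c\in(0,1).
\end{equation}

Let $m$ be as in Theorem \ref{thm:stat}, and let $D$, $C$ and $A$ be given by Corollary \ref{cor:inverse}. Let $\mathcal P$ be the $\sigma$-algebra generated by $(\omega_j)_{j<0}$ and $(x_j)_{j\le0}$. Under $\hmu$, the future noise $(\omega_j)_{j\ge0}$ is independent of $\mathcal P$. The properties of $z$ listed in Corollary \ref{cor:inverse} involve only the coordinates generating $\mathcal P$. We may thus enlarge $A$ to $\{\hmu(A\mid\mathcal P)>0\}$, modulo null sets, and assume that $A\in\mathcal P$.

Fix $\kappa>1$. We call $n$ a \emph{good time} for a closed ball $I$ if:
\begin{itemize}
\item $g^n_\omega$ has an inverse branch $\psi\colon D\to I$ with $\|d\psi\|<1/\kappa$;
\item $M\Rightarrow_{1/C}D$ on $[j,n]$ for every $0\le j\le n$.
\end{itemize}
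The branches $\psi_{T^nz,n-j}$ show that there is an integer $N_I$ such that
\begin{equation}\label{eq:good}
x_0\in\tfrac12I,\quad T^nz\in A,\quad n\ge N_I\qquad\Longrightarrow\qquad n\text{ is good for }I .
\end{equation}

\begin{lemma}\label{lem:kac}
For every $N\ge1$, the first time $\tau\ge N$ that is good for $D$ has finite expectation.
\end{lemma}

\begin{proof}
Let $N'=\max\{N,N_D\}$, and let $r_A$ be the first return time to $A$ under $T^{N'}$. By \eqref{eq:good}, $\tau\le N'r_A$ on $A$. Now $\tau$ depends only on the future noise, while $A\in\mathcal P$. Kac's inequality therefore gives
\[
\hmu(A)\,\EE[\tau]=\int_A\tau\,d\hmu\le N'\int_Ar_A\,d\hmu\le N'.\qedhere
\]
\end{proof}

Define stopping times by
\begin{equation}\label{eq:blocks}
t_0=0,\qquad t_{k+1}=t_k+\tau(\theta^{t_k}\omega).
\end{equation}
The blocks $(\omega_j)_{t_k\le j<t_{k+1}}$ are independent and identically distributed, and have length at least $N$. So if $W$ depends only on $\omega_0,\dots,\omega_{N-1}$, the event $\theta^{t_k}\omega\in W$ depends only on the $k$-th block and has probability $\PP(W)$.

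\subsection{Proof of Theorem \ref{thm:stat}}

\begin{proof}[Proof of (i)]
Choose $D\subset U$. As $m$ is non-atomic and $m(\frac12D)>0$, the ball $D$ contains a finite family of more than $1/\hmu(A)$ disjoint closed balls $I$ with $m(\frac12I)>0$.

Almost every $z$ visits $A$ with frequency $\hmu(A)$, and $x_0$ is independent of the future noise. By Fubini's theorem and \eqref{eq:good}, for almost every $\omega$ the good times of each of these balls have lower density at least $\hmu(A)$. Two of the balls must then share a good time $n\geq1$. Hence there are two fixed balls $I_0,I_1$ and a fixed $N\ge1$ such that
\[
W=\{N\text{ is good for both }I_0\text{ and }I_1\}
\]
has positive probability.

Use this $N$ in Lemma \ref{lem:kac}, and note that $\tau=N$ on $W$. Let $n_0<n_1<\cdots$ be those times $t_j$ in \eqref{eq:blocks} for which $\theta^{t_j}\omega\in W$. Their increments are independent and identically distributed, with mean $\EE[\tau]/\PP(W)$.

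The first block in $[n_k,n_{k+1}]$ has inverse branches $D\to I_0$ and $D\to I_1$, and each later block has an inverse branch $D\to D$. Composing them gives inverse branches $\psi_i\colon D\to I_i$ with $\|d\psi_i\|<1/\kappa$. We take $J_{i,j}(k)=\psi_i(I_j)$.
\end{proof}

\begin{proof}[Proof of (ii)]
We first claim that, for every open $I$ with $m(I)>0$ and every $\kappa'>1$, the time
\[
\tau(I,\kappa')=\min\{n\ge1:\ I\Rightarrow_{\kappa'}M\text{ on }[0,n]\}
\]
is integrable. Choose $D\subset I$. By \eqref{eq:cover}, some event $W=\{D\Rightarrow_cM\text{ on }[0,N]\}$ has positive probability. Construct the times \eqref{eq:blocks} with this $N$ and with $\kappa'/c$ in place of $\kappa$. If $k\ge1$ is the first index with $\theta^{t_k}\omega\in W$, then
\[
\tau(I,\kappa')\le t_k+N\le t_{k+1}.
\]
The index $k$ is geometrically distributed, so Wald's identity proves the claim.

Keep one such choice of $D,C,c,N,W$ and $(t_k)$. Let $I_0,I_1$ be open sets of positive $m$-measure, and put $\tau_i=\tau(I_i,\kappa C/c)$. Since $t_k\ge k$, the event $\max\{\tau_0,\tau_1\}\le k$ depends only on the blocks before time $t_k$. Let $k_*$ be the first $k\ge\max\{\tau_0,\tau_1\}$ with $\theta^{t_k}\omega\in W$. Then
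\[
\EE[k_*]\le\EE[\tau_0]+\EE[\tau_1]+1/\PP(W),
\]
and $t_{k_*+1}$ is integrable by Wald's identity. For $i=0,1$ we have
\[
I_i\Rightarrow_{\kappa C/c}M\text{ on }[0,\tau_i],\qquad
M\Rightarrow_{1/C}D\text{ on }[\tau_i,t_{k_*}],\qquad
D\Rightarrow_cM\text{ on }[t_{k_*},t_{k_*}+N].
\]
For the middle covering, use the second property of good times in the block containing $\tau_i$, and the first property in the later blocks.

It follows that the first $n_0\ge1$ for which both $I_0\Rightarrow_\kappa M$ and $I_1\Rightarrow_\kappa M$ on $[0,n_0]$ is an integrable stopping time. Put $n_{k+1}=n_k+n_0(\theta^{n_k}\omega)$. The increments are independent copies of $n_0$, so $n_k/k\to\EE[n_0]$ almost surely.

Finally, intersect these sets of full measure over all pairs of sets of positive $m$-measure from a countable base of the topology. Since all of $M$ is covered, the times constructed for such a pair serve for any pair of disjoint sets containing it.
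\end{proof}

\section{Horseshoes on the circle}\label{sec:circle}

Let $s_n(\omega,\delta)$ be the largest number of points whose orbits under $\omega$ are pairwise $\delta$-separated before time $n$. For continuous random maps over an ergodic base, the variational principle \cite{Bog,KL} states that
\begin{equation}\label{eq:VP}
\htop:=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\EE[\log s_n(\cdot,\delta)]=\sup\{h_\mu:\ \mu\text{ invariant and ergodic}\}.
\end{equation}

\subsection{Positive entropy implies expansion}

The next lemma does not require independent noise. For a single piecewise monotone map, the positivity of the exponent is classical \cite{Hof}.

\begin{lemma}\label{lem:entropy}
For a piecewise smooth circle system, every ergodic invariant measure with $h_\mu>0$ satisfies \ref{A2} and has a positive Lyapunov exponent.
\end{lemma}

\begin{proof}
Each $g_\omega$ is $K(\omega)$-Lipschitz, so $h_\mu<\infty$.

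\emph{Slow recurrence.} Let $H=1+\EE[\log K]$ and $\zeta=h_\mu/(2H)$. For almost every $\omega$, every $\delta>0$ and all large $n$, we have $B(x,e^{-Hn})\subset B_n(\omega,x,\delta)$. By \eqref{eq:BK}, the function
\[
\varphi(z)=\sup_{r>0}r^{-\zeta}\mu_\omega(B(x_0,r))\geq1
\]
is finite almost everywhere. Since $\mu_\omega(B(x_0,r))\le\mu_{\theta\omega}(B(x_1,K(\omega)r))$, we have $\varphi\le K^\zeta\,\varphi\circ T$. So $\varphi$ is tempered, by Lemma \ref{lem:temp}.

In any ball of radius $r$, the points at which $\varphi\le b$ have $\mu_\omega$-measure at most $b(2r)^\zeta$. Hence, for $\epsilon>0$,
\[
\hmu\{\rho<e^{-\epsilon n},\ \varphi\le e^{\zeta\epsilon n/2}\}\le\EE\min\{1,\,2^\zeta\,\#\mathcal S_\omega\,e^{-\zeta\epsilon n/2}\}.
\]
The right-hand side is summable in $n$, because $\log^+\#\mathcal S_\omega$ is integrable. The Borel--Cantelli lemma and the temperedness of $\varphi$ give $\rho(T^nz)\ge e^{-\epsilon n}$ for all large $n$. Also $\rho>0$ almost everywhere, since $\mu_\omega$ has no atoms. This is the condition on $\rho$ in \ref{A2}.

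\emph{The exponent.} The integral $\lambda=\int\log|dg_\omega(x)|\,d\mu$ exists in $[-\infty,\infty)$. Suppose that $\lambda\le0$. Given $\epsilon>0$, choose $b>0$ with $\int\log(|dg_\omega(x)|+b)\,d\mu<\epsilon$. For almost every $z$, all large $n$ and all $0\le j\le n$,
\[
\prod_{i=0}^{j-1}\big(|dg_{\theta^i\omega}(x_i)|+b\big)\le e^{\epsilon n},\qquad e^{-\epsilon n}<\tfrac12\rho(T^jz),\qquad K(\theta^j\omega)e^{-\beta\epsilon n}\le b .
\]
By the last two inequalities, $g_{\theta^j\omega}$ has Lipschitz constant at most $|dg_{\theta^j\omega}(x_j)|+b$ on $B(x_j,e^{-\epsilon n})$. Induction on $j$ then gives
\[
g^j_\omega\big(B(x_0,e^{-2\epsilon n})\big)\subset B(x_j,e^{-\epsilon n})\qquad(0\le j\le n).
\]
The upper local dimension of a measure on the circle is at most one almost everywhere. So \eqref{eq:BK} yields $h_\mu\le2\epsilon$, which is false for small $\epsilon$. Thus $\lambda>0$, and in particular $\log|dg_\omega(x)|$ is integrable.
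\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
By \eqref{eq:VP}, there is an ergodic $\mu$ with $h<h_\mu<\infty$. On the circle, Lemma \ref{lem:entropy} verifies the hypotheses of Theorem \ref{thm:katok}.

On a surface, we use the random Margulis--Ruelle inequality $h_\mu\le\sum_i\max\{\lambda_i,0\}$, which holds for $C^1$ maps with log-integrable derivative norm \cite{BB}. Applied to the system and to its inverse, it gives $\lambda_1>0>\lambda_2$. In both cases we conclude by Theorem \ref{thm:katok} with $\varepsilon<h_\mu-h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:circle}}

\begin{lemma}\label{lem:simult}
In the setting of Theorem \ref{thm:circle}, assume \ref{A3}. For any intervals $I_0,I_1$ there are $N\ge1$ and $c>0$ such that, with positive probability, both $I_0\Rightarrow_c\Sone$ and $I_1\Rightarrow_c\Sone$ on $[0,N]$.
\end{lemma}

\begin{proof}
By \eqref{eq:cover}, some event $W_0=\{I_0\Rightarrow_{c_0}\Sone\text{ on }[0,n]\}$ has positive probability. The maps are not constant on any interval, so $I_1$ almost surely contains a regular point of $g^n_\omega$. Hence there are a dyadic interval $I'$ and $c_1>0$ such that $I_1\Rightarrow_{c_1}I'$ on $[0,n]$ on a part of $W_0$ of positive probability.

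By \eqref{eq:cover} and independence, we can require in addition that $I'\Rightarrow_{c_2}\Sone$ on some time interval $[n,N]$. Both $I_0$ and $I_1$ cover $I'$ at time $n$, so both cover the circle at time $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Clearly (b) implies (a).

\emph{(a) implies (c).} Apply (a) to a short open interval $I$ and its complement. Almost surely, $I\Rightarrow_\kappa\Sone$ on every $[n_k,n_{k+1}]$. This covering therefore has positive probability on some fixed time interval, and stationarity gives \ref{A3}.

Moreover, for each $j$ and all large $k$, the composition of the maps over $[n_k-j,n_k]$ is onto. Fix one $\omega$ that is typical for all the events $\{g^j_\omega\text{ is onto}\}$. The ergodic theorem shows that each of these events has probability at least $\liminf_kk/n_k>0$. So the length of $g^j_\omega(\Sone)$ does not tend to zero in probability.

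\emph{(c) implies $\htop>0$.} The sets $g^n_{\theta^{-n}\omega}(\Sone)$ are compact, connected and decreasing in $n$. Their intersection $\Gamma_\omega$ is connected and depends only on $(\omega_j)_{j<0}$. By (c), it has positive length with positive probability. So $P=\{\Gamma_\omega\supset I\}$ has positive probability for some dyadic interval $I$.

Choose two disjoint closed intervals in $I$. Let $W$ be the event, given by Lemma \ref{lem:simult}, that both cover the circle on $[0,N]$. By independence, $\PP(P\cap W)>0$. Let $t_0<t_1<\cdots$ consist of every $N$-th time $t\ge0$ with $\theta^t\omega\in P\cap W$. Then $t_{k+1}\ge t_k+N$, so the image of either interval over $[t_k,t_{k+1}]$ contains $\Gamma_{\theta^{t_{k+1}}\omega}\supset I$. Also $g^{t_0}_\omega(\Sone)\supset I$. Hence all itineraries between the two intervals are realized at the times $t_k$. By the ergodic theorem and Fatou's lemma,
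\[
\htop\ge N^{-1}\PP(P\cap W)\log2>0 .
\]

\emph{(c) implies (b).} By \eqref{eq:VP} and Lemma \ref{lem:entropy}, there is a measure which satisfies \ref{A2} and has a positive exponent. Corollary \ref{cor:inverse} gives an interval $D$ and constants $C,\gamma>0$ such that
\[
P'=\{\Sone\Rightarrow_{e^{\gamma n}/C}D\text{ on }[-n,0]\text{ for all }n\ge0\}
\]
has positive probability. This event depends only on $(\omega_j)_{j<0}$, whether or not the measure comes from a stationary one.

Fix dyadic intervals $I_0,I_1$ and an integer $\kappa>1$. By \eqref{eq:cover} and Lemma \ref{lem:simult}, there are $N_1,N_2\ge1$ and $c>0$ such that the events
\[
W_1=\{D\Rightarrow_c\Sone\text{ on }[0,N_1]\},\qquad W_2=\{I_i\Rightarrow_c\Sone\text{ on }[0,N_2]\text{ for }i=0,1\}
\]
have positive probability. By independence, so does $E=\theta^{N_1}(P'\cap W_1)\cap W_2$.

Choose $N>N_1+N_2$ such that $\kappa'=e^{\gamma(N-N_1-N_2)}/C$ exceeds $\kappa/c^2$. Let $n_0<n_1<\cdots$ consist of every $N$-th time $n\ge0$ with $\theta^n\omega\in E$. Then $n_k/k\to N/\PP(E)$ almost surely, and
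\begin{align*}
I_i&\Rightarrow_c\Sone&&\text{on }[n_k,\ n_k+N_2],\\
\Sone&\Rightarrow_{\kappa'}D&&\text{on }[n_k+N_2,\ n_{k+1}-N_1],\\
D&\Rightarrow_c\Sone&&\text{on }[n_{k+1}-N_1,\ n_{k+1}].
\end{align*}
Thus $I_i\Rightarrow_\kappa\Sone$ on $[n_k,n_{k+1}]$ for $i=0,1$. Every pair of disjoint intervals containing $I_0$ and $I_1$, respectively, is therefore an $(\omega,\kappa)$-horseshoe. Intersecting over the countably many choices of $I_0$, $I_1$ and $\kappa$ proves (b).
\end{proof}

\section{Proof of Theorem \ref{thm:sine}}\label{sec:sine}

\begin{proof}[Proof of (i)]
The maps are smooth, surjective and not constant on any interval. By Theorem \ref{thm:circle}, it suffices to check \ref{A3}.

Let $f(y)=L\sin(2\pi y)+a$ and $r=\frac1{10L}$. Let $G$ be the set of points at distance greater than $r$ from the critical points $\pm\frac14$. On $G$ we have
\[
|f'|\ge2\pi L\sin(2\pi r)\ge8\pi Lr>\tfrac52 .
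\]
The lifted image of each of the two components of $G$ has length
\begin{equation}\label{eq:lap}
2L\cos(2\pi r)\ge2\cos(\pi/5)>1 .
\end{equation}

Let $I$ be an open interval with midpoint $y$. Since $\sigma>r$, the probability that $y+\omega_0\in G$ is positive, uniformly in $y$. On this event, either $I+\omega_0$ contains a component of $G$, or one half of $I+\omega_0$ lies in $G$. Hence $g_\omega$ maps an open interval of regular points of $I$ either onto the circle, or diffeomorphically onto an interval of length at least $\frac54|I|$.

We repeat this step with the new interval. The second alternative can occur only a bounded number of times, depending on $|I|$. So with positive probability the first alternative eventually occurs, which is \ref{A3}.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $a=\frac14-L\pmod1$ and $I_0=[\frac14-\sigma,\frac14+\sigma]$. For $x\in I_0$ and $|\omega_0|\le\sigma$,
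\[
\dist\big(g_\omega(x),\tfrac14\big)\le L\big(1-\cos(4\pi\sigma)\big)\le8\pi^2L\sigma^2\le\sigma .
\]
Thus every $g_\omega$ maps $I_0$ into itself, and $I_0$ forms a horseshoe with no interval disjoint from it.
\end{proof}

\begin{remark}
As in \cite{LTT1}, Definition \ref{def:pair} does not require the sets $J_{i,j}(k)$ to be connected. For $L\ge2$ they can be taken to be intervals in Theorem \ref{thm:sine}(i). Indeed, the length in \eqref{eq:lap} then exceeds $2$. One more step of the argument above shows that each interval contains, with positive probability, a compact interval of regular points whose image winds twice around the circle. Such an image contains a lift of every arc. Lemma \ref{lem:simult} and the last part of the proof of Theorem \ref{thm:circle} apply unchanged to coverings of this kind, and then compose only monotone branches.
\end{remark}

\end{document}
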